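\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ad}{Ad}

\title{Linear Relations among Finite One-Loop Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
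\noindent
One-loop gluon amplitudes with at most one negative helicity are rational functions in spinor brackets. We determine all linear relations with constant coefficients among the orderings of $n$ gluons. The all-plus amplitudes span a space whose dimension is the Stirling number $c(n-1,3)$. The one-minus amplitudes span a space of dimension $c(n-1,3)+(n-2)!$, and their relations are those shared by the tree and all-plus amplitudes. This proves, for all $n$, the predictions made in 2011 by Bjerrum-Bohr, Damgaard, Johansson and S{\o}ndergaard. We identify both spaces with summands in the Poincar\'e--Birkhoff--Witt decomposition, and we give explicit relations and bases.
\end{abstract}

\section{Introduction}

The momenta of $n\geq 4$ massless particles are encoded by $2\times n$ matrices $\lambda$ and $\tilde\lambda$ of rank two which satisfy $\lambda\tilde\lambda^T=0$. Their columns are denoted $\lambda_i$ and $\tilde\lambda_i$, and their $2\times 2$ minors are denoted $\la ij\ra$ and $[ij]$. Such pairs form a ${\rm GL}_2\times{\rm GL}_2$ bundle over the spinor-helicity variety, which is irreducible \cite[Section 2]{EPS}. We are interested in three families of rational functions on this bundle. Each family is indexed by the cyclic orderings of the particles. We put particle $1$ first, so an ordering is a word $w=w_1w_2\cdots w_m$ which permutes the set $I=\{2,\ldots,n\}$. Here $m=n-1$.

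The first family consists of the {\em Parke--Taylor factors}
\[
\PT(w)\,=\,\frac{1}{\la 1w_1\ra\la w_1w_2\ra\cdots\la w_m1\ra}.
\]
Up to a common factor, these are the tree amplitudes of maximal helicity violation. Their linear relations are the Kleiss--Kuijf relations, which hold for all gluon tree amplitudes \cite{KK,DDM}.

The other two families are the finite one-loop amplitudes of Yang--Mills theory. We drop constant prefactors. The {\em all-plus amplitude} \cite{BCDK,Mah} is
\begin{equation}\label{eq:allplus}
\cP(w)\,=\,\PT(w)\sum_{a\prec b\prec c\prec d}\la ab\ra[bc]\la cd\ra[da],
\end{equation}
where $\prec$ is the order of the $n$ letters in the word $1w$.

The {\em one-minus amplitude}, in which particle $1$ has negative helicity, was computed by Mahlon \cite{Mah}. We use the closed formula of Bern, Dixon and Kosower \cite{BDK}. Write $[y\,y']$ for the determinant of two vectors in $\CC^2$. For words $A,B$ we set
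\[
\la i|K_AK_B|j\ra=\sum_{a\in A,\,b\in B}\la ia\ra[ab]\la bj\ra,\qquad
F_B\,y=\sum_{i\prec j\ {\rm in}\ B}\la ij\ra\,[\tilde\lambda_j\,y]\,\tilde\lambda_i .
\]
Thus $F_B$ is a linear operator on $\CC^2$. Its trace is the Mandelstam invariant $s_B=\sum_{i\prec j}\la ij\ra[ji]$. The formula is $\cM(w)=\PT(w)\,N(w)$, where $N=N_1+N_2$ and
\begin{align}
N_1(w)&=\sum_{w=AijC}\frac{\la 1i\ra\la 1j\ra\,\la 1|K_{ij}K_{jC}|1\ra}{\la ij\ra},\label{eq:N1}\\
N_2(w)&=\sum_{w=ABC}
\frac{\la al\ra\,\la pc\ra\,\la 1|K_BK_C|1\ra^3\,\la 1|K_AF_B^2K_C|1\ra}
{s_B\,\la 1|K_CK_B|a\ra\la 1|K_CK_B|l\ra\la 1|K_AK_B|p\ra\la 1|K_AK_B|c\ra}.\label{eq:N2}
\end{align}
In (\ref{eq:N1}), $i$ and $j$ are adjacent letters, and the words $A,C$ may be empty. In (\ref{eq:N2}), the words $A,C$ are nonempty and $|B|\geq 2$. The last letter of $A$ is $a$, the word $B$ runs from $l$ to $p$, and the first letter of $C$ is $c$. Finally, $\la 1|K_AF_B^2K_C|1\ra$ is the sum of $\la 1i\ra[\tilde\lambda_i,F_B^2\tilde\lambda_j]\la j1\ra$ over $i\in A$ and $j\in C$. Throughout, these published formulas serve as the definitions of $\cP$ and $\cM$.

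A {\em relation} for one of these families is a linear dependence over $\CC$ among its $(n-1)!$ members. The reflection $w\mapsto w^{\rm rev}$ multiplies each amplitude by $(-1)^n$, but there are further relations.

\begin{example}[$n=5$]\label{ex:five}
There are $24$ orderings, or $12$ up to reflection. The all-plus amplitudes span a space of dimension only $6$. One of their relations is
\begin{equation}\label{eq:five}
6\,\cP(2345)\,=\,\cP(2\sh 345)+\cP(23\sh 45)+\cP(234\sh 5).
\end{equation}
Here $\sh$ is the shuffle product, and $\cP$ is extended linearly. For instance, the first term on the right is $\cP(2345)+\cP(3245)+\cP(3425)+\cP(3452)$. The one-minus amplitude has a more involved structure. Formulas (\ref{eq:N1}) and (\ref{eq:N2}) specialize to
\[
\cM(2345)\,=\,\frac{1}{\la 34\ra^2}\left(-\frac{[25]^3}{[12][51]}
+\frac{\la 14\ra^3[45]\la 35\ra}{\la 12\ra\la 23\ra\la 45\ra^2}
-\frac{\la 13\ra^3[32]\la 42\ra}{\la 15\ra\la 54\ra\la 32\ra^2}\right).
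\]
Its $12$ orderings are linearly independent. The first new relation for $\cM$ appears at $n=6$.
\end{example}

Bjerrum-Bohr, Damgaard, Johansson and S{\o}ndergaard \cite{BDJS} discovered such relations and predicted the following pattern. We write $c(m,k)$ for the unsigned Stirling number of the first kind, which counts the permutations of $m$ letters with $k$ cycles.

\begin{conjecture}[{\cite[Sections 3 and 4]{BDJS}}]\label{conj}
Let $n\geq 4$.
\begin{enumerate}
\item[(a)] The all-plus amplitudes span a vector space of dimension $c(n-1,3)$.
\item[(b)] The relations for the one-minus amplitudes are those which hold for both the tree amplitudes and the all-plus amplitudes. The one-minus amplitudes span a vector space of dimension $c(n-1,3)+(n-2)!$.
\end{enumerate}
\end{conjecture}

In this article we prove Conjecture \ref{conj}. We also show that the evident generalization of (\ref{eq:five}) holds for all $n$, and that it spans all relations for $\cP$. The dimensions are shown in Table~\ref{tab}.

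\begin{table}[h]
\[
\begin{array}{l|rrrrrr}
n & 4&5&6&7&8&9\\ \hline
\text{orderings up to reflection} & 3&12&60&360&2520&20160\\
\text{tree} & 2&6&24&120&720&5040\\
\text{all-plus} & 1&6&35&225&1624&13132\\
\text{one-minus} & 3&12&59&345&2344&18172
\end{array}
\]
\caption{The number of linearly independent amplitudes in each family.\label{tab}}
\end{table}

The prediction in \cite{BDJS} rests on a formal expansion of $\cP$ into trees with one symmetric quartic vertex. The resulting count was confirmed there for $n\leq 8$, and the generalization of (\ref{eq:five}) was tested for $n\leq 15$. The problem was taken up again after Costello \cite{Cos} related the all-plus amplitude to an anomaly on twistor space. Dixon and Morales \cite{DM1,DM2} derived relations for $\cP$ and $\cM$ from the cancellation of that anomaly, and they computed the true dimensions for small $n$; see \cite[Section 4.1]{DM2} for an account of part (b). We know of no earlier proof of either part for general $n$. Relations whose coefficients depend on the momenta are a different matter. These are studied in \cite[Section 5]{BDJS} and \cite{KP}.

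Our method is induction along poles. Collinear poles were used to find (\ref{eq:allplus}) in \cite{BCDK}, and they underlie the chiral algebra approach of Costello and Paquette \cite{CP}. The use of Lie polynomials for color ordering is standard at tree level \cite{DDM,FMM}. What we add is that the generating functions of $\cP$ and $\cM$ fill out specific summands in the Poincar\'e--Birkhoff--Witt decomposition. For $\cM$, this requires control of the spurious poles in (\ref{eq:N2}) and of the subleading term at the double poles.

Section \ref{sec2} sets up the algebra of words. In Section \ref{sec3} we choose coordinates, and we prove part (a) of Conjecture \ref{conj} in Theorem \ref{thm:plus}. Section \ref{sec4} computes all poles of the one-minus amplitude. This leads to Theorem \ref{thm:minus}, which implies part (b). In Section \ref{sec5} we list relations and bases, and we draw a consequence for color-dressed amplitudes.

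\section{Words and their Shuffles}\label{sec2}

Let $T$ be the free associative $\CC$-algebra on symbols $x_i$. For a word $w$ we write $x_w=x_{w_1}\cdots x_{w_m}$. This is a Hopf algebra with coproduct $\Delta(x_i)=x_i\otimes 1+1\otimes x_i$. The transpose of $\Delta$ is the shuffle product, and the antipode sends $x_w$ to $(-1)^{|w|}x_{w^{\rm rev}}$. Let $L\subset T$ be the free Lie algebra, and let $S^k\subset T$ be the span of the symmetrized products
\[
\sym(Z_1,\ldots,Z_k)\,=\,\frac{1}{k!}\sum_{\sigma}Z_{\sigma(1)}\cdots Z_{\sigma(k)},\qquad Z_1,\ldots,Z_k\in L.
\]
We use the following classical facts; see \cite{Reu}.

\begin{proposition}\label{prop:pbw}
The Lie algebra $L$ is the space of primitive elements in $T$. Symmetrization is an isomorphism of coalgebras from the symmetric algebra of $L$ onto $T$. In particular, $T=\bigoplus_{k\geq0}S^k$. The multilinear Lie polynomials on a finite set $J$ have the basis $[\cdots[x_{j_1},x_{j_2}],\ldots,x_{j_r}]$, where $j_1\cdots j_r$ runs over the permutations of $J$ with $j_1=\min J$. The dual basis consists of the coefficients of these words.
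\end{proposition}

For a set $I$ of size $m$, let $V_I$ be the span of the $m!$ monomials $x_w$ where $w$ permutes $I$. We have $V_I=S^1_I\oplus\cdots\oplus S^m_I$, where $S^k_I=S^k\cap V_I$. A basis of $S^k_I$ is obtained by partitioning $I$ into $k$ blocks and choosing one of the $(|J|-1)!$ basic brackets on each block $J$. Therefore
\begin{equation}\label{eq:dim}
\dim S^k_I\,=\,c(m,k).
\end{equation}
The space $S^k$ is spanned by the powers $Z^k$ with $Z\in L$. Hence the antipode acts on it by $(-1)^k$, and the composition $\Psi$ of $\Delta$ with multiplication acts on it by $2^k$.

\begin{example}[$m=3$]\label{ex:three}
The three summands have dimensions $2,3,1$. The line $S^3_I$ is spanned by the sum of all six monomials. The space $S^1_I\oplus S^3_I$ consists of the elements fixed by reversal.
\end{example}

Given distinct $i,j\in I$, let $I'$ be obtained from $I$ by merging $i$ and $j$ into a new letter $*$. The substitution $x_*\mapsto[x_i,x_j]$ defines a linear map $\phi_{ij}:V_{I'}\to V_I$.

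\begin{lemma}\label{lem:gen}
If $|I|>k$ then $S^k_I$ is the sum of the subspaces $\phi_{ij}(S^k_{I'})$ over all pairs $i,j$.
\end{lemma}

\begin{proof}
The substitution is an algebra map which preserves Lie polynomials, so it preserves $S^k$. Conversely, $S^k_I$ is spanned by symmetrized products of $k$ Lie monomials. Since $|I|>k$, one of these monomials has length at least two. It contains an innermost bracket $[x_i,x_j]$.
\end{proof}

We now attach a variable $z_i$ to each letter. For a word $w$ with distinct letters, we set
\[
\pi(w)\,=\,\frac{1}{(z_{w_2}-z_{w_1})(z_{w_3}-z_{w_2})\cdots(z_{w_m}-z_{w_{m-1}})}.
\]
If $t$ is another variable, then $\pi(At)$ and $\pi(tC)$ are defined by treating $t$ as an extra letter. They equal $1$ when $A$ or $C$ is empty. With $a$ the last letter of $A$ and $c$ the first letter of $C$, put
\begin{equation}\label{eq:alphagamma}
\alpha=\frac{1}{t-z_a}\quad\text{and}\quad\gamma=\frac{1}{z_c-t}.
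\end{equation}
We set $\alpha=0$ if $A$ is empty and $\gamma=0$ if $C$ is empty. Then $\partial_t\pi(At)=-\alpha\,\pi(At)$ and $\partial_t\pi(tC)=\gamma\,\pi(tC)$.

Fix a set $J$ of letters, and let $Y$ be multilinear in letters outside $J$. We define
\[
\Ad_t(Y)=\sum_{A,C}\pi(At)\pi(tC)\,x_AYx_C,\qquad
E_t(Y)=\sum_{A,C}(\alpha+\gamma)\,\pi(At)\pi(tC)\,x_AYx_C .
\]
Both sums are over all pairs of words such that $AC$ permutes $J$. In the next statement, scalars are extended to rational functions.

\begin{proposition}\label{prop:wilson}
If $Y\in S^k$ then $\Ad_t(Y)\in S^k$. Moreover, $E_t(x_ix_j+x_jx_i)\in S^1\oplus S^3$.
\end{proposition}

\begin{proof}
We first recall the shuffle identity for words $A,B$ with disjoint letters:
\begin{equation}\label{eq:shuffle}
\pi(At)\,\pi(Bt)\,=\sum_{w\in A\sh B}\pi(wt).
\end{equation}
This is clear if one word is empty. Otherwise, let $a,b$ be the last letters, and use
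\[
\frac{1}{(t-z_a)(t-z_b)}=\frac{1}{(z_a-z_b)(t-z_a)}+\frac{1}{(z_b-z_a)(t-z_b)}.
\]
By induction on the total length, with $z_a$ or $z_b$ in place of $t$, the two terms produce the shuffles that end in $a$ and in $b$ respectively.

Adjoin commuting scalars $\epsilon_j$ with $\epsilon_j^2=0$ for $j\in J$, and set $W=\sum_A\pi(At)\,\epsilon_Ax_A$. Here $A$ runs over words in $J$ with distinct letters, and $\epsilon_A=\prod_{j\in A}\epsilon_j$. By (\ref{eq:shuffle}) we have $\Delta(W)=W\otimes W$. Hence $W=\exp(Z)$ for a Lie element $Z$, and $\Lambda=W^{-1}\partial_tW$ is a Lie element as well. The inverse of $W$ is its antipode, which is $\sum_C\pi(tC)\,\epsilon_Cx_C$.

It follows that $\Ad_t(Y)$ is the coefficient of $\epsilon_J$ in $WYW^{-1}=\exp({\rm ad}\,Z)(Y)$. The derivation ${\rm ad}\,Z$ preserves $L$, and hence it preserves $S^k$. This proves the first claim. Next, $E_t(Y)$ is the coefficient of $\epsilon_J$ in
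\[
-(\partial_tW)\,Y\,W^{-1}+W\,Y\,\partial_t(W^{-1})\,=\,-W(\Lambda Y+Y\Lambda)W^{-1}.
\]
For $Y=x_ix_j+x_jx_i$, expanding both sides verifies the identity
\[
\Lambda Y+Y\Lambda\,=\,4\sym(\Lambda,x_i,x_j)+\tfrac13\,[[\Lambda,x_i],x_j]+\tfrac13\,[[\Lambda,x_j],x_i].
\]
This element lies in $S^1\oplus S^3$, and so does its conjugate by $W$.
\end{proof}

\section{Tree and All-Plus Amplitudes}\label{sec3}

Our amplitudes are invariant under ${\rm SL}_2$ acting on $\lambda$. Under the torus action $(\lambda_i,\tilde\lambda_i)\mapsto(t_i\lambda_i,t_i^{-1}\tilde\lambda_i)$, all members of one family are multiplied by the same character. Every point with $\la 1i\ra\neq0$ for $i\in I$ can be moved by these actions into the slice
\[
\lambda_1=(0,-1)^T,\qquad \lambda_i=(1,z_i)^T,\qquad \tilde\lambda_i=y_i\qquad\text{for } i\in I.
\]
We may therefore test relations on this slice. Here $\la 1i\ra=1$, $\la ij\ra=z_j-z_i$ and $\PT(w)=-\pi(w)$. For a set or word $B$ we abbreviate
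\[
u_B=\sum_{b\in B}y_b\qquad\text{and}\qquad v_B=\sum_{b\in B}z_by_b .
\]
Momentum conservation says that $u_I=0$ and $\tilde\lambda_1=v_I$. Thus the $z_i$ are free parameters, and the vectors $y_i$ are constrained only by $u_I=0$. Note that $s_B=[v_B\,u_B]$.

Let ${\bf k}$ be the field of rational functions in $y$ on the linear space $\{u_I=0\}$. We regard amplitudes as elements of ${\bf k}(z)$. Poles, hyperplanes and degrees always refer to the variables $z$ over ${\bf k}$. We shall use repeatedly that a homogeneous rational function of negative degree with no poles is zero. When two letters $i,j$ are merged, we set $y_*=y_i+y_j$. On the hyperplane $z_i=z_j$ we also set $z_*=z_i$. These are generic kinematic data for $I'$.

We collect a family of functions $f(w)$ into the generating function $\Theta=\sum_wf(w)\,x_w$. The {\em span} of $\Theta$ is the smallest $\CC$-subspace $U\subseteq V_I$ such that $\Theta\in{\bf k}(z)\otimes U$. A linear form $\rho$ on $V_I$ satisfies $\rho(\Theta)=0$ if and only if it vanishes on $U$. Hence $U^\perp$ is the space of relations for $f$, and $\dim U$ is the number of linearly independent functions $f(w)$.

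\begin{proposition}\label{prop:crit}
Fix integers $0\leq d<k$. For each set $I$ of size $m\geq k$, let $\Theta_I=\sum_w\pi(w)g(w)\,x_w$, where $g(w)$ is a polynomial in $y,z$ that is homogeneous of degree $d$ in $z$. Suppose that $g(AijC)$ restricts to $g(A{*}C)$ on $z_i=z_j$. If $\Theta_I$ has span $S^k_I$ for $m=k$, then it has span $S^k_I$ for all $m\geq k$.
\end{proposition}

\begin{proof}
Let $m>k$. The poles of $\Theta_I$ are simple, and they lie on the hyperplanes $z_i=z_j$. Only the words $AijC$ and $AjiC$ contribute to such a pole, and they do so with opposite signs. The coefficient of $1/(z_j-z_i)$ is therefore $\phi_{ij}(\Theta_{I'})$. For a linear form $\rho$ on $V_I$, the function $\rho(\Theta_I)$ has degree $d-m+1<0$. It is zero if and only if $\rho(\phi_{ij}(\Theta_{I'}))=0$ for all $i,j$. By induction and Lemma \ref{lem:gen}, this happens if and only if $\rho$ vanishes on $S^k_I$.
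\end{proof}

\begin{example}[$k=1,d=0$]\label{ex:tree}
Taking $g=1$, we see that $\sum_w\PT(w)\,x_w$ has span $S^1_I$. This recovers the known fact that there are $c(n-1,1)=(n-2)!$ independent tree amplitudes.
\end{example}

To apply Proposition \ref{prop:crit} at one loop, we write the numerator in (\ref{eq:allplus}) as a determinant.

\begin{lemma}\label{lem:det}
The all-plus amplitude equals $\cP(w)=-\PT(w)\det F_w$.
\end{lemma}

\begin{proof}
Define operators on $\CC^2\oplus\CC^2$ by $k_i(\mu,y)=\bigl([\tilde\lambda_i\,y]\,\lambda_i,\ \det(\lambda_i,\mu)\,\tilde\lambda_i\bigr)$. They satisfy $k_i^2=0$ and $k_1+\cdots+k_n=0$. Let $e_r$ be the sum of all products of $r$ of them that are increasing in the order $1w$, and let $e_r'$ be the sum of the reversed products. We have $e_1=e_1'=0$ and
\[
(1+te_1+t^2e_2+\cdots)(1-te_1'+t^2e_2'-\cdots)\,=\,1,
\]
because $(1+tk_i)(1-tk_i)=1$. This implies $e_2'=-e_2$ and $e_4+e_4'=e_2^2$.

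Products of even length preserve the second summand $\CC^2$, and we take traces there. We find $\tr(k_ak_b)=\la ab\ra[ba]$ and $\tr(k_ak_bk_ck_d)=\la ab\ra[bc]\la cd\ra[da]$. Both expressions are invariant under reversal. Hence $\tr e_2=0$, and the sum in (\ref{eq:allplus}) equals $\tr e_4=\frac12\tr e_2^2=-\det e_2$. The terms of $e_2$ that involve particle $1$ add up to $-k_1^2=0$. So $e_2$ acts on $\CC^2$ as $F_w$.
\end{proof}

We record how $F_B$ changes when the first letter is removed. If $B=lB'$, then
\begin{equation}\label{eq:update}
F_B\,y=F_{B'}\,y+[r\,y]\,y_l\quad\text{and}\quad\det F_B=\det F_{B'}+[F_{B'}r,\,y_l],\qquad\text{where } r=v_B-z_lu_B .
\end{equation}
The first identity is immediate from the definition. The second follows by evaluating $[F_Br,F_By]=[r\,y]\det F_B$.

\begin{theorem}\label{thm:plus}
For all $n\geq4$, the generating function $\sum_w\cP(w)\,x_w$ has span $S^3_I$. Hence exactly $c(n-1,3)$ all-plus amplitudes are linearly independent.
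\end{theorem}

\begin{proof}
On our slice, $\cP(w)=\pi(w)\det F_w$. The operator $F_w$ is linear in $z$, and $F_{AijC}$ restricts to $F_{A*C}$ on $z_i=z_j$. We may thus use Proposition \ref{prop:crit} with $d=2$ and $k=3$. For a word $w=ijh$ of length three, (\ref{eq:update}) gives $\det F_w=\la ij\ra\la jh\ra[hj][ji]$. Since $y_i+y_j+y_h=0$, we have $[ij]=[jh]=[hi]$. Hence $\cP(w)=[ij]^2$ is the same nonzero function for all six orderings. By Example \ref{ex:three}, the span is $S^3_I$. The last assertion follows from (\ref{eq:dim}).
\end{proof}

\section{One-Minus Amplitudes and their Poles}\label{sec4}

We now turn to our main result. The generating function of the one-minus amplitudes is, up to sign, $\bM_I=\sum_w\pi(w)N(w)\,x_w$.

\begin{theorem}\label{thm:minus}
For all $n\geq4$, the generating function $\bM_I$ has span $S^1_I\oplus S^3_I$. Hence exactly $c(n-1,3)+(n-2)!$ one-minus amplitudes are linearly independent.
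\end{theorem}

We begin by restricting (\ref{eq:N1}) and (\ref{eq:N2}) to our slice. For $w=ABC$ as in (\ref{eq:N2}), set
\[
X=[u_Au_B]=[u_Bu_C]=[u_Cu_A],\qquad
\zeta=\frac{[u_Cv_B]}{[u_Cu_B]},\qquad
\zeta'=\frac{[u_Av_B]}{[u_Au_B]}.
\]
The quantity $X$ is a nonzero element of the ground field ${\bf k}$. We have
\begin{gather*}
\la 1|K_CK_B|j\ra=-X(z_j-\zeta),\qquad \la 1|K_AK_B|j\ra=X(z_j-\zeta'),\qquad \la 1|K_BK_C|1\ra=-X,\\
\la 1|K_AF_B^2K_C|1\ra\,=\,-[u_A,F_B^2u_C]\,=\,-s_B\,[u_A,F_Bu_C]-X\det F_B .
\end{gather*}
The last equation uses the Cayley--Hamilton theorem. We conclude that
\begin{align}
N_1(w)&=\sum_{w=AijC}\frac{[y_i+y_j,\;u_A+y_i]}{z_j-z_i},\label{eq:N1s}\\
N_2(w)&=\sum_{w=ABC}\left(\frac{\det F_B}{s_B}+\frac{[u_A,F_Bu_C]}{X}\right)G_{al}(\zeta)\,G_{pc}(\zeta'),\label{eq:N2s}
\end{align}
where
\[
G_{ij}(t)\,=\,\frac{1}{z_i-t}-\frac{1}{z_j-t}\,=\,\frac{z_j-z_i}{(z_i-t)(z_j-t)}.
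\]
Thus $N(w)$ has degree $-1$, and $\bM_I$ has degree $-m$.

Each summand in (\ref{eq:N1s}) and (\ref{eq:N2s}) is unchanged when $w$ is reversed. For (\ref{eq:N1s}) this holds because $u_A+y_i=-(u_C+y_j)$. In (\ref{eq:N2s}), reversal swaps $u_A$ with $u_C$ and $\zeta$ with $\zeta'$. It negates $X$ and both factors $G$, and it replaces $F_B$ by its adjugate $s_B-F_B$.

All denominators are products of linear forms in $z$. We call the hyperplanes $z_i=z_j$ {\em collinear}. The summand $(A,B,C)$ in (\ref{eq:N2s}) has the five linear forms
\begin{equation}\label{eq:forms}
s_B,\qquad z_l-\zeta,\qquad z_p-\zeta',\qquad z_a-\zeta,\qquad z_c-\zeta'
\end{equation}
in its denominator.

\begin{lemma}\label{lem:forms}
The first three forms in (\ref{eq:forms}) involve exactly the variables indexed by $B$. The last two involve exactly those indexed by $B\cup\{a\}$ and $B\cup\{c\}$. If $|B|\geq3$ then no two of the five forms are proportional.
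\end{lemma}

\begin{proof}
Since $A$ is nonempty, the vectors $u_C$ and $y_b$, for $b\in B$, are independent variables. The same holds with $u_A$ in place of $u_C$. The first two claims are now read off from
\[
s_B=[v_Bu_B],\qquad X(z_j-\zeta)=Xz_j+[u_Cv_B],\qquad X(z_j-\zeta')=Xz_j-[u_Av_B].
\]
If $|B|\geq3$, we pick $b\in B\backslash\{l,p\}$. The coefficients of $z_b$ and $z_p$ in $s_B$, $X(z_l-\zeta)$ and $X(z_p-\zeta')$ form the matrix
\[
\begin{pmatrix}
[y_bu_B] & [u_Cy_b] & [y_bu_A]\\
[y_pu_B] & [u_Cy_p] & [y_pu_A]+X
\end{pmatrix}.
\]
By the three-term Pl\"ucker relation, its $2\times2$ minors are, up to sign, $X[y_by_p]$, $X[y_b,u_B-y_p]$ and $X[y_b,u_C+y_p]$. All three are nonzero.
\end{proof}

Thus, along a hyperplane that is not collinear, each summand has at most a simple pole, and this pole comes from a single form in (\ref{eq:forms}). Most of these poles cancel in pairs. The others factor into a tree amplitude and an all-plus amplitude.

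\begin{lemma}\label{lem:multi}
Along any hyperplane that is not collinear, $\bM_I$ has at most a simple pole, and the residue lies in $S^3_I$.
\end{lemma}

\begin{proof}
We first treat the forms that involve $\zeta$. Consider a factorization $w=AlB'C$, where $|B'|\geq2$ and $C$ is nonempty. We allow $A$ to be empty. Put $B=lB'$, $r=v_B-z_lu_B$ and $D=[r\,u_C]$. Write $X'=[u_{B'}u_C]$. In the summand $(Al,B',C)$, the form $z_l-\zeta$ equals $-D/X'$. If $A$ is nonempty then there is also a summand $(A,B,C)$, and there the form $z_l-\zeta$ equals $-D/X$. Every form $z_a-\zeta$ in (\ref{eq:forms}) arises exactly once in this way, and so does every form $z_l-\zeta$ with $|B|\geq3$.

On the hyperplane $D=0$ we have $r=\kappa u_C$ for a scalar $\kappa$. This scalar is nonzero, because $r=0$ imposes two independent linear conditions on $z$. From $v_B=z_lu_B+\kappa u_C$ and $v_{B'}=z_lu_{B'}+\kappa u_C$ we obtain $s_{B'}=-\kappa X'$, and also $s_B=-\kappa X$ if $A$ is nonempty. In both summands, $\zeta'$ takes the value $z_l-\kappa$. By (\ref{eq:update}), we have $F_Bu_C=F_{B'}u_C$ and $\det F_B=\det F_{B'}+\kappa[F_{B'}u_C,y_l]$. Therefore
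\[
R\,:=\,[u_A,F_Bu_C]-\frac{\det F_B}{\kappa}\,=\,[u_A+y_l,F_{B'}u_C]-\frac{\det F_{B'}}{\kappa}.
\]
The polar parts of the two summands along $D=0$ are hence
\[
-\frac{R}{D}\,G_{pc}(z_l-\kappa)\quad\text{for }(Al,B',C)\qquad\text{and}\qquad
\frac{R}{D}\,G_{pc}(z_l-\kappa)\quad\text{for }(A,B,C).
\]
These cancel when $A$ is nonempty.

If $A$ is empty then only the first is present. In that case $u_C=-u_B$, so $D=-s_B$ and $R=-\det F_B/\kappa$. Moreover, $v_B=tu_B$ for $t=z_l-\kappa$. The surviving polar part equals
\begin{equation}\label{eq:polar}
\frac{\det F_B}{s_B}\,G_{al}(t)\,G_{pc}(t),
\end{equation}
with the convention that the fraction $1/(z_a-t)$ is omitted from $G_{al}(t)$ when $A$ is empty.

By reversal, the poles that involve $\zeta'$ also cancel, except for terms (\ref{eq:polar}) in which $C$ is empty. There the fraction $1/(z_c-t)$ is omitted from $G_{pc}(t)$. The remaining poles come from the forms $s_B$ with $|B|\geq3$ and $A,C$ nonempty. On $s_B=0$ we have $v_B=tu_B$ for some $t$, and $\zeta=\zeta'=t$. So the polar part is again (\ref{eq:polar}).

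Now fix a proper subset $J\subset I$ with $|J|\geq3$. We have shown that the coefficient of $1/s_J$ in $\bM_I$ is the sum of $\pi(w)\det F_B\,G_{al}(t)G_{pc}(t)\,x_w$ over all factorizations $w=ABC$ in which $B$ permutes $J$. In each case, including that of empty $A$ or $C$,
\[
\pi(w)\,G_{al}(t)\,G_{pc}(t)\,=\,\pi(At)\,\pi(tC)\,\frac{\pi(B)}{(z_l-t)(t-z_p)}.
\]
The coefficient is therefore $\Ad_t(Y)$, taken with respect to the letters in $I\backslash J$, where
\[
Y\,=\,\sum_B\frac{\pi(B)\det F_B}{(z_l-t)(t-z_p)}\,x_B .
\]
Introduce a new particle $0$ with $\lambda_0=(1,t)^T$ and $\tilde\lambda_0=-u_J$. Since $v_J=tu_J$, the particles in $J\cup\{0\}$ satisfy momentum conservation. Their angle brackets are nonzero, since $t=z_b$ would mean $v_J-z_bu_J=0$, and that is two conditions on $z$. By Lemma \ref{lem:det}, $-Y$ is the generating function of their all-plus amplitudes. Theorem \ref{thm:plus} gives $Y\in S^3$, and Proposition \ref{prop:wilson} gives $\Ad_t(Y)\in S^3$.
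\end{proof}

Along the collinear hyperplanes there are double poles. We need both terms of the polar part.

\begin{lemma}\label{lem:collinear}
Let $m\geq4$. Put $z_i=t-\delta/2$, $z_j=t+\delta/2$ and $z_*=t$. As $\delta\to0$, we have
\begin{equation}\label{eq:collinear}
\bM_I\,=\,-\frac{[ij]}{\delta^2}\,\Ad_t\bigl([x_i,x_j]\bigr)
+\frac1\delta\Bigl(\phi_{ij}(\bM_{I'})-\frac32\,[ij]\,E_t(x_ix_j+x_jx_i)\Bigr)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forms}, only words in which $i$ and $j$ are adjacent can have a pole at $\delta=0$. Let $w=AijC$ and $w'=A{*}C$, and let $\alpha,\gamma$ be as in (\ref{eq:alphagamma}). We claim that
\begin{equation}\label{eq:claim}
N(w)\,=\,N(w')-[ij]\Bigl(\frac1\delta+\alpha+\gamma\Bigr)+O(\delta).
\end{equation}
Set $X=[u_Ay_*]$. In (\ref{eq:N1s}), the summand for the pair $ij$ is $(-X-[ij])/\delta$. Up to $O(\delta)$, the summands for the pairs $ai$ and $jc$ exceed those for $a{*}$ and ${*}c$ in $N_1(w')$ by $-[y_ju_A]\,\alpha$ and $[y_iu_C]\,\gamma$. The other summands agree with those of $N_1(w')$. Hence
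\begin{equation}\label{eq:part1}
N_1(w)=N_1(w')-\frac{X+[ij]}{\delta}-[y_ju_A]\,\alpha+[y_iu_C]\,\gamma+O(\delta).
\end{equation}

Next consider (\ref{eq:N2s}). Every summand whose middle word is not $ij$ is regular at $\delta=0$, by Lemma \ref{lem:forms}. If its factorization cuts between $i$ and $j$, then it has the factor $G_{ij}$, so it is $O(\delta)$. The other regular summands restrict to the summands of $N_2(w')$. This leaves the summand $(A,ij,C)$, which is present when $A$ and $C$ are nonempty. For it, we have
\[
F_{ij}\,y=\delta\,[y_j\,y]\,y_i,\qquad
\zeta=z_i+\delta\,\frac{[y_ju_C]}{X},\qquad
\zeta'=z_j-\delta\,\frac{[u_Ay_i]}{X}.
\]
Substituting these into (\ref{eq:N2s}), we see that this summand equals
\begin{equation}\label{eq:part2}
\frac{X}{\delta}\cdot\frac{z_i-z_a}{\zeta-z_a}\cdot\frac{z_c-z_j}{z_c-\zeta'}
\,=\,\frac X\delta-[y_ju_C]\,\alpha-[u_Ay_i]\,\gamma+O(\delta).
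\end{equation}
If $A$ or $C$ is empty, then the three displayed terms on the right vanish. So we may use this expression in all cases. We add (\ref{eq:part1}) and (\ref{eq:part2}). The terms $X/\delta$ cancel. Since $u_A+u_C=-y_i-y_j$, the coefficients of $\alpha$ and $\gamma$ both become $-[ij]$. This proves (\ref{eq:claim}).

We multiply (\ref{eq:claim}) by $\pi(w)=\pi(At)\pi(tC)\bigl(1/\delta+(\alpha+\gamma)/2+O(\delta)\bigr)$, and we obtain
\[
\pi(w)N(w)\,=\,\pi(At)\pi(tC)\left(-\frac{[ij]}{\delta^2}+\frac{N(w')}{\delta}-\frac{3\,[ij]\,(\alpha+\gamma)}{2\delta}\right)+O(1).
\]
For the word $AjiC$, the signs of $\delta$ and $[ij]$ are reversed. This negates the first two terms and preserves the third. Summing over $A$ and $C$ gives (\ref{eq:collinear}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minus}]
We use induction on $m$. For $m=3$, the sum $N_2$ is empty, and
\[
\pi(ijh)\,N(ijh)\,=\,-\frac{[ij]\,(z_h-z_i)^3}{(z_j-z_i)^2(z_h-z_j)^2(z_h-z_i)^2}.
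\]
This function is invariant under reversal. The denominator is the same for all orderings, and so is $[ij]$ up to sign. The cubes of three pairwise non-proportional linear forms are linearly independent. Hence the span is the space of elements fixed by reversal. By Example \ref{ex:three}, this is $S^1_I\oplus S^3_I$.

Let $m\geq4$, and let $\rho$ be a linear form on $V_I$. Suppose first that $\rho$ vanishes on $S^1_I\oplus S^3_I$. By Lemma \ref{lem:multi}, the function $\rho(\bM_I)$ can have poles only along collinear hyperplanes. The polar terms in (\ref{eq:collinear}) lie in $S^1_I\oplus S^3_I$, by Proposition \ref{prop:wilson}, Lemma \ref{lem:gen} and the induction hypothesis. So $\rho(\bM_I)$ has no poles at all. Its degree is $-m<0$, and hence it is zero.

Conversely, suppose $\rho(\bM_I)=0$. The coefficient of $1/\delta$ in (\ref{eq:collinear}) gives
\[
\rho\bigl(\phi_{ij}(\bM_{I'})\bigr)\,=\,\tfrac32\,[y_i\,y_*]\;\rho\bigl(E_t(x_ix_j+x_jx_i)\bigr).
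\]
We take $y_i$, together with the kinematic data for $I'$, as coordinates. The left hand side does not depend on $y_i$. The right hand side is linear in $y_i$, so it vanishes at $y_i=0$. Hence $\rho(\phi_{ij}(\bM_{I'}))=0$. By induction, $\rho$ vanishes on $\phi_{ij}(S^1_{I'}\oplus S^3_{I'})$ for all $i,j$. Since $m>3$, Lemma \ref{lem:gen} shows that $\rho$ vanishes on $S^1_I\oplus S^3_I$. The dimension is given by (\ref{eq:dim}).
\end{proof}

\section{Relations, Bases and Color}\label{sec5}

We now translate our two theorems into statements about individual orderings. The relations for $\PT$, $\cP$ and $\cM$ are the annihilators of $S^1_I$, $S^3_I$ and $S^1_I\oplus S^3_I$ respectively. The last of these is the intersection of the first two. Together with the dimensions in Theorems \ref{thm:plus} and \ref{thm:minus}, this gives the following result.

\begin{corollary}
Conjecture \ref{conj} is true for all $n\geq4$.
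\end{corollary}

Our next corollary proves the identity in \cite[eqn (3.16)]{BDJS}, and it shows that no other relations are needed.

\begin{corollary}\label{cor:plusrel}
The space of relations for the all-plus amplitudes is spanned by
\begin{equation}\label{eq:adams}
\sum_{r=1}^{m-1}\cP\bigl(w_1\cdots w_r\sh w_{r+1}\cdots w_m\bigr)\,=\,6\,\cP(w),
\end{equation}
where $w$ runs over all permutations of $I$.
\end{corollary}

\begin{proof}
The operator $\Psi$ acts on $S^k_I$ by $2^k$. So $S^3_I$ is the kernel of $\Psi-8$ on $V_I$, and its annihilator is the image of the transpose of $\Psi-8$. The transpose of $\Psi$ sends $w$ to the sum of $A\sh B$ over all factorizations $w=AB$. The two trivial factorizations contribute $2w$.
\end{proof}

For $r\geq1$, let $\bar\Delta_r:V_I\to T^{\otimes r}$ be the iterated coproduct, with all terms having a factor $1$ removed. Its transpose is the shuffle product of $r$ nonempty words. By Proposition \ref{prop:pbw}, the kernel of $\bar\Delta_r$ is $\bigoplus_{k<r}S^k_I$, and
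\begin{equation}\label{eq:cop}
\bar\Delta_r\bigl(\sym(Z_1,\ldots,Z_r)\bigr)\,=\,\sum_\sigma Z_{\sigma(1)}\otimes\cdots\otimes Z_{\sigma(r)}.
\end{equation}

\begin{corollary}\label{cor:minusrel}
The space of relations for the one-minus amplitudes is spanned by
\[
\cM(w^{\rm rev})=(-1)^n\cM(w)\qquad\text{and}\qquad \cM(A_1\sh A_2\sh A_3\sh A_4)=0,
\]
where $w$ permutes $I$, and $A_1,A_2,A_3,A_4$ are nonempty words that partition $I$.
\end{corollary}

\begin{proof}
The first set of equations says that the antipode acts by $-1$. It cuts out the sum of the $S^k_I$ with $k$ odd. The second set cuts out the kernel $S^1_I\oplus S^2_I\oplus S^3_I$ of $\bar\Delta_4$. The intersection of these two subspaces is $S^1_I\oplus S^3_I$.
\end{proof}

\begin{example}[$n=6$]
Modulo reflection, there is a single relation for $\cM$. It corresponds to the line $S^5_I$, and it says that the $60$ one-minus amplitudes sum to zero. The all-plus amplitudes satisfy $24$ further relations, which correspond to $S^1_I$.
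\end{example}

We call a nonempty word {\em basic} if it starts with its smallest letter.

\begin{corollary}\label{cor:basis}
The functions $\cP(A_1\sh A_2\sh A_3)$, indexed by the unordered triples of basic words that partition $I$, are a basis for the linear span of the all-plus amplitudes. The functions $\cM(A_1\sh A_2\sh A_3)$ for the same triples, together with the functions $\cM(w)$ for basic permutations $w$ of $I$, are a basis for the linear span of the one-minus amplitudes.
\end{corollary}

\begin{proof}
By (\ref{eq:cop}) and Proposition \ref{prop:pbw}, the triple shuffles of basic words are dual to the basis of $S^3_I$ formed by symmetrized products of basic brackets. They vanish on $S^1_I$. The basic permutations of $I$ are dual to the basis of $S^1_I$ formed by basic brackets. Hence our linear forms restrict to bases of the dual spaces of $S^3_I$ and of $S^1_I\oplus S^3_I$.
\end{proof}

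\begin{example}[$n=5$]
The six-dimensional space in Example \ref{ex:five} has the basis $\cP(23\sh4\sh5)$, $\cP(24\sh3\sh5)$, $\cP(25\sh3\sh4)$, $\cP(34\sh2\sh5)$, $\cP(35\sh2\sh4)$, $\cP(45\sh2\sh3)$.
\end{example}

Finally, we restore color. Let $\mathfrak g$ be a Lie algebra of matrices, given by the representation that circulates in the loop. Fix $g_1,\ldots,g_n\in\mathfrak g$. The {\em color-dressed amplitudes} are
\[
\sum_w\tr(g_1g_{w_1}\cdots g_{w_m})\,\cP(w)\qquad\text{and}\qquad\sum_w\tr(g_1g_{w_1}\cdots g_{w_m})\,\cM(w).
\]

\begin{corollary}\label{cor:color}
For every $n\geq 4$, the color-dressed all-plus amplitude depends on the representation only through the quartic form $\tr\sym(Z_0,Z_1,Z_2,Z_3)$ on $\mathfrak g$. The color-dressed one-minus amplitude depends on it only through this form and the quadratic form $\tr(Z_0Z_1)$.
\end{corollary}

\begin{proof}
Substitute $x_i\mapsto g_i$ in the generating functions, multiply by $g_1$, and take the trace. Lie polynomials evaluate to elements of $\mathfrak g$, and $\tr\bigl(g_1\sym(Z_1,Z_2,Z_3)\bigr)=\tr\sym(g_1,Z_1,Z_2,Z_3)$ because the trace is cyclic. Now apply Theorems \ref{thm:plus} and \ref{thm:minus}.
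\end{proof}

This dependence is what one expects from the twistor anomaly in \cite{Cos,DM1,DM2}. The quartic form is the symmetric vertex that was postulated in \cite{BDJS}.

\end{document}
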